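\documentclass{amsart}
\usepackage{a4wide,amssymb}
\numberwithin{equation}{subsection}
\newtheorem{theor}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[equation]{Example}
\newtheorem*{defix}{Definition}
\newtheorem*{quest}{Question}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\supp}{supp}
\def\Z{\mathbb Z}\def\F{\mathbb F}\def\NN{\mathbb N}
\def\D{\mathcal D}\def\C{\mathcal C}\def\Q{\mathcal Q}
\def\U{\mathcal U}\def\W{\mathcal W}\def\A{\mathcal A}\def\V{\mathcal V}

\begin{document}

\title{The derived category of a Boolean power of a ring spectrum}
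\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a ring spectrum $R$ of finite type is determined, after completion at any prime, by a single triangulated category with a chosen generator: the derived category of the ring of locally constant $R$-valued functions on the Cantor cube of weight $\aleph_\omega$. This category is algebraic if and only if $R$ is a differential graded ring. The cardinal $\aleph_\omega$ is optimal, and for Morava $K$-theory we find the exact weight at which algebraicity fails. It follows that the algebraicity of the derived category of a certain group ring over $KU_{(p)}$ is independent of ZFC.
\end{abstract}

\keywords{Algebraic triangulated category, $K$-theory, module spectrum, profinite set, rigidity}
\maketitle

\section{Introduction}

The derived category $\D(R)$ of a ring spectrum can forget much of $R$. The standard example is Morava $K$-theory: $\D(K(n))$ is triangulated equivalent to $\D(\pi_*K(n))$, although $K(n)$ is not a differential graded ring. Following Bousfield, Wolbert and Franke, Patchkoria \cite{Pat} proved that $\D(KU_{(p)})$ and $\D(\pi_*KU_{(p)})$ are triangulated equivalent for odd $p$. Patchkoria and Pstr\k{a}gowski \cite{PP} then treated every $R$ whose homotopy ring is concentrated in degrees divisible by $N$ and has global dimension $d<N$. They obtain an equivalence $\D(R)\sim\D(\pi_*R)$, and show that it is triangulated when $d\le N-3$.

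For some rings nothing is forgotten. This is so for the sphere \cite{Schw} and for its $K$-localization at the prime $2$ \cite{R07}, and both proofs use calculations particular to the ring. A general homotopy theory can be recovered from its derivator \cite{Ren,Arl}, but a derivator is a whole system of categories and functors, and the coherent diagrams are part of its definition.

\begin{quest}
Is there one triangulated category, formed from $R$ in a uniform way, that determines $R$? In particular, is there one that is algebraic exactly when $R$ is a differential graded ring?
\end{quest}

We show that it is enough to adjoin central idempotents to $R$.

\begin{defix}
Let $\Omega=\lim\Omega_i$ be a profinite set. The \emph{Boolean power} $R^\Omega$ is the ring spectrum $\colim R^{\Omega_i}$. Its homotopy ring is the ring $C(\Omega,\pi_*R)$ of locally constant functions. We write $2^\kappa$ for the Cantor cube $\{0,1\}^\kappa$. We say that $R$ is of \emph{finite type} if there is a subring of $\mathbb Q$ over which every $\pi_kR$ is a finitely generated module.
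\end{defix}

Any presentable stable model of $\D(R^\Omega)$ is the category of modules over a ring spectrum $B$, with $R^\Omega$ corresponding to $B$ \cite{SS}. Then $\pi_*B\cong C(\Omega,\pi_*R)$, so $B$ has a stalk $B_x$ at each point $x\in\Omega$.

\begin{theor}\label{T1}
Let $R$ be a ring spectrum of finite type and let $\Omega=2^\kappa$ with $\kappa\ge\aleph_\omega$.

{\rm (i)} Let $B$ be a ring spectrum and $\D(R^\Omega)\to\D(B)$ a triangulated equivalence taking $R^\Omega$ to $B$. Then $(B_x)^\wedge_p$ and $R^\wedge_p$ are equivalent ring spectra, for every $x\in\Omega$ and every prime $p$.

{\rm (ii)} The triangulated category $\D(R^\Omega)$ is algebraic if and only if $R$ is equivalent to an $H\Z$-algebra.

If $\kappa$ is a measurable cardinal greater than $|\pi_*R|$, then the finite type hypothesis can be dropped, and $B_x\simeq R$ in {\rm (i)}.
\end{theor}

For example, let $R$ and $R'$ be of finite type, with no non-trivial central idempotents in their homotopy rings. A triangulated equivalence $\D(R^\Omega)\sim\D(R'^{\,\Omega})$ that matches the generators forces $R^\wedge_p\simeq R'^{\wedge}_p$ for all $p$. So exotic equivalences such as the one in \cite{Pat} do not survive this base change. The information is carried by large modules: the compact objects of $\D(K(n)^\Omega)$ are merely the finitely generated projective modules over the homotopy ring, whatever $\Omega$ is.

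The second theorem shows that no cardinal below $\aleph_\omega$ works for all $R$.

\begin{theor}\label{T2}
Let $p$ be a prime, $n\ge1$ and $\kappa$ an infinite cardinal. Give $K(n)$ any $A_\infty$-structure. Then $\D(K(n)^{2^\kappa})$ is algebraic if and only if $\kappa<\aleph_{2p^n-3}$.
\end{theor}

The third shows that the problem of which derived categories are algebraic cannot be settled in ZFC. Let $\mathfrak c$ be the cardinality of the continuum.

\begin{theor}\label{T3}
Let $p$ be odd and let $G$ be the discrete group $\prod_{\NN}\Z/2$.

{\rm (i)} $\D(K(n)[G])$ is algebraic if and only if $\mathfrak c<\aleph_{2p^n-3}$.

{\rm (ii)} $\D(KU_{(p)}[G])$ is algebraic if $\mathfrak c\le\aleph_{2p-5}$, for instance under the continuum hypothesis. It is not algebraic if $\mathfrak c\ge\aleph_{2p}$.
\end{theor}

Each equation $\mathfrak c=\aleph_k$ with $1\le k<\omega$ is consistent with ZFC, if ZFC is consistent \cite{Jech}. Hence the algebraicity of either category is independent of ZFC. We do not decide the four remaining values of $\mathfrak c$ in (ii). We also do not know whether $B\simeq R^\Omega$ in Theorem \ref{T1} when the homotopy groups of $R$ are finite.

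\subsection*{Methods of the proofs}
We spread a coherent diagram of $R$-modules over a product of one-point compactifications of discrete sets of sizes $\aleph_0,\aleph_1,\dots$. The result is a single $R^\Omega$-module, so any triangulated equivalence can be applied to it. A suitable ultrafilter turns the image back into a coherent diagram. Applying this to a diagram that presents the whole $\infty$-category of perfect modules gives Theorem \ref{T1}.

The ultrafilter comes from the argument behind Kuratowski's free set theorem \cite{Kur}. Arguments of this kind were used by Aoki \cite{Aok} and Zelich \cite{Zel} to produce non-zero cup products and $\Ext$ classes over Boolean rings. That homological dimension can depend on $\mathfrak c$ is due to Osofsky \cite{Os1}. The positive halves of Theorems \ref{T2} and \ref{T3} use the obstruction theory of \cite{PP}.

\section{Preliminaries}

\subsection{Ring spectra and algebraic triangulated categories}\label{alg}
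Ring spectrum means $A_\infty$-ring spectrum. We write $\Mod R$ and $\Perf R$ for the $\infty$-categories of right modules and of perfect modules, and $\D(R)=\Ho(\Mod R)$. Differential graded rings are identified with $H\Z$-algebras \cite{Shi}. The underlying spectrum of an $H\Z$-algebra is a product of Eilenberg--Mac Lane spectra.

A triangulated category is \emph{algebraic} if it is triangulated equivalent to the stable category of a Frobenius category. By Keller's theorem (see \cite[7.5]{Kra}), $\D(R)$ is algebraic if and only if there are an $H\Z$-algebra $B$ and a triangulated equivalence $\D(R)\to\D(B)$ taking $R$ to $B$.

\subsection{Localizing over a profinite set}\label{loc}
Let $B$ be a ring spectrum with $\pi_*B=C(\Omega,A)$ for a graded ring $A$. A clopen set $E\subset\Omega$ gives a central idempotent $e_E$, and a natural summand $e_EX$ of every $B$-module $X$. For a closed set $Z$ put $B_Z=\colim_{E\supset Z}e_EB$. This is a ring spectrum with homotopy $C(Z,A)$, and an $H\Z$-algebra if $B$ is one. Its modules are the $B$-modules on which $e_E$ acts as the identity for all $E\supset Z$. For a point $x$ we get the stalks $B_x$ and $X_x=X\otimes_BB_x$.

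For an open set $U$, let $L_U$ be the Bousfield localization of $\Mod B$ with kernel $\Mod B_{\Omega\setminus U}$. These localizations depend functorially and contravariantly on $U$. There is a natural map
\begin{equation}\label{sections}
\pi_*L_UX\longrightarrow\Gamma(U;\pi_*X):=\lim_{E\subset U}e_E\pi_*X .
\end{equation}
Suppose that $U$ is a disjoint union of clopen sets $E_\alpha$. Then $L_UX=\prod e_{E_\alpha}X$, because this product is local and each clopen subset of $U$ meets only finitely many $E_\alpha$. So \eqref{sections} is an isomorphism for such $U$.

A triangulated equivalence $\Phi\colon\D(R^\Omega)\to\D(B)$ with $\Phi(R^\Omega)\cong B$ identifies $\pi_*B$ with $C(\Omega,\pi_*R)$ and satisfies $\pi_*\Phi\cong\pi_*$. It therefore restricts to an equivalence $\D(R^Z)\to\D(B_Z)$ of the same kind for each closed $Z$.

\subsection{Square-zero extensions}\label{sqz}
Let $\tilde\Lambda\to\Lambda$ be a square-zero extension of connective algebras, in spectra or in filtered spectra, with connective fibre $M$. Its classifying derivation gives a bimodule map $\theta\colon\Lambda\to\Sigma^2M$. A connective $\Lambda$-module $X$, or a diagram of such, lifts to $\tilde\Lambda$ if and only if $X\otimes_\Lambda\theta$ is null \cite{Bar}. Each step in the Postnikov tower of a connective algebra is a square-zero extension \cite[7.4.1.28]{HA}.

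\section{Transporting diagrams along a triangulated equivalence}\label{trans}

\subsection{An ultrafilter of grids}
Fix a finite non-empty set $I$ and $1\le m\le\omega$. Let $\Q$ be the poset $I\sqcup\{\infty\}$ in which $\infty$ is the least element and the elements of $I$ are incomparable. Let $P\subset\Q^m$ consist of the $a$ whose support $\supp a=\{l: a_l\ne\infty\}$ is finite. Put
$$X_l=I\times\omega_l,\qquad \Omega_m=\prod_{0\le l<m}(X_l\sqcup\{\infty\}),$$
where each factor is the one-point compactification of the discrete set $X_l$. The point with all coordinates $\infty$ is also called $\infty$. If $\kappa\ge\aleph_l$ for all $l<m$, then $\Omega_m$ is a closed subspace of $2^\kappa$. By homogeneity, $\infty$ can be any prescribed point of $2^\kappa$.

A \emph{grid} $g$ is a choice of points $g_{l,i}\in\{i\}\times\omega_l$ for all $l<m$ and $i\in I$. For $a\in P$, let $g_a\in\Omega_m$ have $l$-th coordinate $g_{l,a_l}$ if $l\in\supp a$, and $\infty$ otherwise. Let $Y_a$ be the set of all points $g_a$. For $y\in Y_a$, let $U_y$ be the clopen set of points that agree with $y$ on $\supp a$. The sets $U_y$, $y\in Y_a$, are disjoint. Their union $U_a$ contains $g_b$ exactly when $a\le b$, and in that case $U_b\subset U_a$.

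\begin{lem}\label{ultra}
There is an ultrafilter $\U$ on the set of grids with the following property. If $a\le b$ and $W\subset\Omega_m$ is an open set that contains $g_a$ for $\U$-almost all $g$, then $W$ contains $g_b$ for $\U$-almost all $g$.
\end{lem}

\begin{proof}
It suffices to treat $W\supset Y_a$. Indeed, we may add to $W$ the sets $U_y$ with $y\in Y_a\setminus W$. If $g_a\in W$, then $g_b$ lies in none of the added sets, since $g_b\in U_{g_a}$.

So consider finitely many triples $(a,b,W)$ with $a\le b$ and $W\supset Y_a$. We need one grid with $g_b\in W$ for all of them. For each triple and each $y\in Y_a$, a basic neighbourhood of $y$ in $W$ gives finite sets $F_l(y)\subset X_l$ for $l\notin\supp a$. We have $g_b\in W$ provided that
\begin{equation}\label{free}
g_{l,b_l}\notin F_l(g_a)\quad\text{for all } l\in\supp b\setminus\supp a .
\end{equation}
Only finitely many levels $l$ occur, and we choose the points $g_{l,i}$ by descending induction on $l$. Suppose that the levels above $l$ have been chosen and that $l\notin\supp a$. Then $g_a$ has fewer than $\aleph_l$ possible values, and only one if $l=0$. The union of the corresponding sets $F_l(g_a)$, over all the triples, has fewer than $\aleph_l$ elements. Choose the $g_{l,i}$ outside it.
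\end{proof}

\subsection{From modules to diagrams and back}
Call an open set \emph{$a$-large} if it contains $g_a$ for almost all $g$. Let $\W$ be the set of families $(W_a)_{a\in P}$ of open sets such that $W_a$ is $a$-large and $W_b\subset W_a$ for $a\le b$. It is directed by reverse inclusion. For a ring spectrum $B$ with $\pi_*B=C(\Omega_m,A)$, define an exact functor
$$\Theta\colon\Mod B\to\Fun(P,\Mod B),\qquad \Theta(X)_a=\colim_{W\in\W}L_{W_a}X .$$
For a graded $\pi_*B$-module $M$, define a $P$-diagram by $\Theta^\heartsuit(M)_a=\colim_{\W}\Gamma(W_a;M)$. Let $\U_a$ be the image of $\U$ on $Y_a$.

\begin{lem}\label{germ}
There is a natural isomorphism of diagrams $\pi_*\Theta(X)\cong\Theta^\heartsuit(\pi_*X)$. The value at $a$ is the ultraproduct, with respect to $\U_a$, of the stalks $\pi_*X_y$ for $y\in Y_a$. Each $\Theta(X)_a$ is a module over the stalk $B_\infty$.
\end{lem}

\begin{proof}
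Let $W$ be $a$-large. By Lemma \ref{ultra}, the family that equals $W$ for $b\ge a$ and $\Omega_m$ for all other $b$ lies in $\W$. Thus $\Theta(X)_a$ is the colimit of $L_WX$ over all $a$-large $W$. Among these, the disjoint unions $\bigsqcup_{y\in Y}E_y$ are cofinal, where $Y\in\U_a$ and $E_y\subset U_y$ is a clopen neighbourhood of $y$. On such sets \eqref{sections} is an isomorphism onto $\prod_{y\in Y}e_{E_y}\pi_*X$. Shrinking the $E_y$ and then $Y$ gives the first two claims. Every neighbourhood of $\infty$ is large for the least element of $P$, and hence for every $a$. This gives the last claim.
\end{proof}

Now take $B=R^{\Omega_m}$. The functor $X\mapsto(L_{U_a}X)_{a\in P}$ has a left adjoint
$$c\colon\Fun(P,\Mod R)\to\Mod R^{\Omega_m}.$$
Since $(U_a)\in\W$, the unit of the adjunction gives a natural map $V\to\Theta(cV)$.

\begin{lem}\label{diag}
On homotopy groups, $V_b\to\Theta(cV)_b$ is the diagonal map from $\pi_*V_b$ to its ultrapower with respect to $\U_b$.
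\end{lem}

\begin{proof}
By Lemma \ref{germ}, it suffices to show that $V_b\to L_{U_b}cV\to(cV)_y$ is an equivalence for each $y\in Y_b$. Both ends preserve colimits in $V$. So we may take $V$ to be the free diagram $h_a$, which has the value $R$ at elements $\ge a$ and $0$ elsewhere. Then $ch_a=\bigoplus_{z\in Y_a}e_{U_z}R^{\Omega_m}$. Its stalk at $y$ is $R$ if $a\le b$, generated by the image of $1$, and is $0$ otherwise.
\end{proof}

\subsection{The transport functor}
Fix a prime $p$ and write $M^\wedge$ for $p$-adic completion.

\begin{prop}\label{psi}
Let $R$ be of finite type and let $\Phi\colon\D(R^{\Omega_m})\to\D(B)$ be a triangulated equivalence taking $R^{\Omega_m}$ to $B$. Put $\hat B=(B_\infty)^\wedge_p$. For every subposet $J\subset P$ there is a triangulated functor
$$\Psi\colon\Ho\Fun(J,\Perf R)\to\Ho\Fun(J,\Mod\hat B)$$
with the following properties.

{\rm (i)} There is a natural isomorphism $\pi_*\Psi V\cong(\pi_*V)^\wedge$ of $J$-diagrams of $\pi_*R$-modules.

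{\rm (ii)} $\Psi h_a$ is the free diagram $h'_a$ of $\hat B$-modules at $a$.

{\rm (iii)} If $W$ lies in the thick subcategory generated by the $h_a$, then $\Psi$ induces an isomorphism $[W,V]_*^\wedge\cong[\Psi W,\Psi V]_*$ for all $V$.
\end{prop}

\begin{proof}
Each element of $P$ has finitely many predecessors, so left Kan extension from $J$ to $P$ preserves perfect values. By extending first and restricting afterwards, we reduce (i) to the case $J=P$. Put $\Psi V=(\Theta\Phi cV)^\wedge_p$. Lemma \ref{germ} gives natural maps of diagrams
$$\pi_*V\longrightarrow\pi_*\Theta cV\cong\Theta^\heartsuit(\pi_*cV)\cong\Theta^\heartsuit(\pi_*\Phi cV)\cong\pi_*\Theta\Phi cV .$$
By Lemma \ref{diag}, in each degree and at each $a$ the first map is the diagonal of a group $M$ into an ultrapower. The groups $M/p$ and $M[p]$ are finite, so the diagonal is an isomorphism on them, and hence an equivalence after derived $p$-completion. The derived completion of $M$ is $M^\wedge$. This proves (i).

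By (i), the generator at $a$ gives an equivalence $h'_a\to\Psi h_a$. For $W=h_a$, statement (iii) is (i) together with its naturality. The general case follows from the five lemma, since completion is exact on finitely generated modules over a subring of $\mathbb Q$.
\end{proof}

\section{Recovering the ring spectrum}

\subsection{A poset that presents an $\infty$-category}
Every $\infty$-category is a localization of a poset \cite[Tag 02MD]{Ker}. We need an explicit version. For a quasi-category $\C$, let $J(\C)$ be the set of pairs $(S,f)$, where $S\subset\NN$ is finite and non-empty and $f\colon\Delta^S\to\C$ is a simplex. Order it by restriction. Evaluation at the last vertex defines a functor $V\colon J(\C)\to\C$.

\begin{lem}\label{poset}
The functor $V$ is a localization.
\end{lem}

\begin{proof}
For a simplicial set $K$, let $\tilde K\subset K\times N(\NN)$ be the simplicial subset whose non-degenerate simplices are the pairs $(S,f)$. The nerve of $J(\C)$ is the subdivision of $\tilde\C$, and the last vertex map to $\tilde\C$ is a localization \cite[Tag 02ME]{Ker}. It remains to show that $\tilde K\to K$ is the localization at the edges that lie over degenerate edges.

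The functor $K\mapsto\tilde K$, with this marking, preserves colimits and monomorphisms. So we may assume that $K=\Delta^n$. Then $\tilde K$ is the poset $[n]\times\NN$, with $(i,s)<(j,t)$ if $i\le j$ and $s<t$. The projection $q$ to $[n]$ has sections $\sigma_r(i)=(i,r+1+i)$. On the subposet $s\le r$, marked edges give a natural transformation from the inclusion to $\sigma_rq$. These subposets exhaust $\tilde K$, so $q$ becomes an equivalence after localization.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
(i) Take $m=\omega$ and let $I$ be a point, so that $P$ is the poset of finite subsets of $\NN$. By Subsection \ref{loc}, we may replace $(\Omega,x)$ by $(\Omega_m,\infty)$. The homotopy groups of $R$ are countable, so $\Perf R$ is equivalent to a countable quasi-category $\C$. The poset $J=J(\C)$ is countable, and sending an element to the finite set of elements below or equal to it embeds $J$ in $P$.

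Apply Proposition \ref{psi} to $V\colon J\to\C$. By property (i), $\Psi V$ inverts every arrow that $V$ inverts. Lemma \ref{poset} gives a functor of $\infty$-categories
$$F\colon\C\to\Mod\hat B,\qquad F\circ V\simeq\Psi V .$$
The functor $J\to\Ho\C$ is a localization of ordinary categories. Hence property (i) descends to a natural isomorphism $\pi_*FX\cong(\pi_*X)^\wedge$ on $\Ho\C$. In particular $F0=0$ and $FR\simeq\hat B$.

We claim that $F$ preserves pushouts. Take a pushout square in $\C$ and number its vertices $0,1,2,3$, with $0$ initial and $3$ final. Its chains of vertices form a finite downward closed subposet $J_1\subset J$. Let $T\subset J_1$ consist of the chains containing $3$, and put $J_0=J_1\setminus T$. For a $J$-diagram $Z$, let $t(Z)$ be the cofibre of $\colim_{J_0}Z\to\colim_{J_1}Z$. Last vertex maps are cofinal. Therefore $t(V)=0$, and the claim is that $t(\Psi V)=0$.

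For a module $Y$, let $Y_T$ be the diagram that is constant at $Y$ on $T$ and zero elsewhere. It is right Kan extended from $J_1$. On $J_1$ it is the fibre of the map from the constant diagram to the extension by zero of the constant $J_0$-diagram. Hence
$$[Z,Y_T]_*\cong[t(Z),Y]_* .$$
Let $W$ be the left Kan extension of $V|_{J_1}$ to $J$. It lies in the thick subcategory generated by the $h_a$, and $[W,R_T]_*=0$. By property (iii), $[\Psi W,\Psi R_T]_*=0$. Since $T$ has a least element, property (i) shows that $\Psi R_T\simeq\hat B_T$. It also shows that $\Psi W\to\Psi V$ is an equivalence on $J_1$. So $[t(\Psi V),\hat B]_*=0$. The module $t(\Psi V)\simeq t(\Psi W)$ is perfect by property (ii), and a perfect module with zero dual is zero. This proves the claim.

Thus $F$ is exact, and it induces a map of ring spectra $R=\End(R)\to\End(FR)\simeq\hat B$. By naturality of $\pi_*F\cong(\pi_*)^\wedge$, this is the completion map on homotopy groups. Hence $R^\wedge_p\simeq\hat B$.

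(ii) If $R$ is an $H\Z$-algebra, so is $R^\Omega$. Conversely, suppose that $\D(R^\Omega)$ is algebraic. Then (i) applies with $B$ an $H\Z$-algebra, so every $R^\wedge_p$ is an $H\Z$-algebra. The ring $R$ is the pullback of
$$\textstyle\prod_pR^\wedge_p\longrightarrow\big(\prod_pR^\wedge_p\big)_{\mathbb Q}\longleftarrow R_{\mathbb Q}.$$
Rational ring spectra are the same as rational $H\Z$-algebras, so this is a diagram of $H\Z$-algebras.

Finally, let $\kappa>|\pi_*R|$ be measurable. We may take $|J|<\kappa$. In Section \ref{trans}, index the coordinates by the set $J$ with any linear order, and let every $X_l$ be $\kappa$. Choose $\U$ so that each $\U_a$ is the corresponding finite power of a normal measure on $\kappa$. By Rowbottom's theorem \cite{Jech}, each condition in \eqref{free} is either true for all increasing tuples from some set of measure one, or false for all of them. The latter is impossible, since $F_l(g_a)$ is finite and $g_a$ can be chosen with infinite gaps. So Lemma \ref{ultra} holds. As $\U_a$ is $\kappa$-complete, the diagonal in Lemma \ref{diag} is bijective for perfect values. The arguments above now apply to $\Psi=\Theta\Phi c$, with no completions. \qed

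\section{Triangulated equivalences in small dimension}

The exact bound in Theorem \ref{T2} requires the equivalence of \cite{PP} to be triangulated throughout the range $d<N$. We recall its construction for module categories and check this.

\subsection{Truncated Whitehead towers}
Call a filtered spectrum $X=(\cdots\to X^{j+1}\to X^j\to\cdots)$ connective if each $X^j$ is $j$-connective. This defines a multiplicative $t$-structure whose heart consists of graded abelian groups. The shift $X[1]^j=\Sigma X^{j-1}$ preserves it. For a ring spectrum $R$ with $A=\pi_*R$, let $R_\infty$ be the filtered ring $(\tau_{\ge j}R)_j$. Its Postnikov truncations are $R_k=(\tau_{[j,j+k]}R)_j$. We have $R_0=A$, and $R_k\to R_{k-1}$ has fibre $\Sigma^kA[-k]$.

Call a connective $R_k$-module $X$ \emph{flat} if $HX=X\otimes_{R_k}A$ lies in the heart. Flat $R_\infty$-modules are exactly the Whitehead towers of $R$-modules. They form an $\infty$-category equivalent to $\Mod R$, which is the limit over $k$ of the categories of flat $R_k$-modules. By Subsection \ref{sqz}, the obstruction to lifting a flat module $X$ from $R_{k-1}$ to $R_k$ lies in $\Ext_A^{k+2}(HX,HX[-k])$. On mapping spectra, reduction from $R_k$ to $R_{k-1}$ has fibre $\Sigma^k\mathrm{RHom}_A(HX,HY[-k])$.

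\begin{prop}\label{small}
Let $R$ and $R'$ be ring spectra with $R_{N-1}\simeq R'_{N-1}$ as filtered rings. Suppose that $\pi_*R$ has graded global dimension $d<N$. Then $\D(R)$ and $\D(R')$ are triangulated equivalent.
\end{prop}

\begin{proof}
For $k\ge N$ the groups $\Ext^k$, $\Ext^{k+1}$ and $\Ext^{k+2}$ vanish. So reduction identifies both $\D(R)$ and $\D(R')$ with the homotopy category of flat $R_{N-1}$-modules, and it takes $\Sigma$ to $[1]$. We must show that the reduction of a distinguished triangle over $R$ is also the reduction of one over $R'$.

Consider the stable $\infty$-category whose objects consist of a map $X\to Y$ of filtered spectra and an extension of its cofibre $C$ to a filtration indexed by $\frac12\Z$. Put $Z^j=C^{j-1/2}$. There are natural maps $X\to Y\to Z\to X[1]$. The functors $X,Y,Z$ are jointly conservative, preserve colimits, and are linear over filtered spectra. They are corepresented by objects whose components $(X,Y,Z)$ are
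$$(\mathbf 1,\mathbf 1,0),\qquad(0,\mathbf 1,\mathbf 1),\qquad(\mathbf 1[-1],0,\mathbf 1),$$
where $\mathbf 1$ is the unit. Hence this category consists of the modules over a filtered ring $\A$ which, as a filtered spectrum, is a sum of six shifts of $\mathbf 1$.

It follows that $R_\infty\otimes\A$ is the Whitehead tower of a ring spectrum $E$, and that $E_k=R_k\otimes\A$. The $E$-modules are the $E_\infty$-modules with constant filtration, that is, the cofibre sequences of $R$-modules. A graded $\pi_*E$-module is a periodic complex $M_0\to M_1\to M_2\to M_0[1]$ of $A$-modules. An \emph{exact} such complex has projective dimension at most $d$ (compare \cite{MN}). Indeed, its syzygies are exact, and their cycles are syzygies of its cycles. So the $d$-th syzygy has projective cycles and is itself projective.

A cofibre sequence over $R$ therefore gives a flat module over $R_{N-1}\otimes\A\simeq R'_{N-1}\otimes\A$ whose obstructions to lifting to $R'_\infty\otimes\A$ all vanish. A lift is a cofibre sequence over $R'$ with the same reduction.
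\end{proof}

\subsection{Examples}
Let $R'$ be the differential graded ring $\pi_*R$ with zero differential.

\begin{exmp}\label{sparse}
If $\pi_*R$ is concentrated in degrees divisible by $N$, then $R_{N-1}\simeq R'_{N-1}$. Indeed, $R_{N-1}$ is the left Kan extension, as an algebra, of its restriction to the indices in $N\Z$. That restriction is $(\Sigma^jH\pi_jR)_{j\in N\Z}$. It lies in the heart of the analogous $t$-structure, so it is determined by the ring $\pi_*R$.
\end{exmp}

\begin{exmp}\label{ku}
The same holds for $R=KU_{(p)}$ with $N=2p-2$. Attaching an $E_\infty$-cell to the $p$-local sphere along $\alpha_1$ gives a ring whose $(2p-3)$-truncation is $H\Z_{(p)}$. Since $\alpha_1$ vanishes in $R$, the ring $\tau_{[0,N-1]}R$ is a commutative $H\Z_{(p)}$-algebra, and therefore so is $R_{N-1}$. The Bott class $u$ defines a map to $R_{N-1}$ from the free associative $H\Z_{(p)}$-algebra on $\mathbf 1[2]$. After inverting $u$ we get a map $R'_\infty\to R_{N-1}$, which induces the required equivalence.
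\end{exmp}

\begin{prop}\label{pos}
Let $\Omega=2^{\aleph_k}$ with $k$ finite. Then $\D(K(n)^\Omega)$ is algebraic if $k+1<2p^n-2$, and $\D(KU_{(p)}^\Omega)$ is algebraic if $k+2<2p-2$.
\end{prop}

\begin{proof}
The equivalences of Examples \ref{sparse} and \ref{ku} pass to Boolean powers. The rings $C(\Omega,\F_p)$ and $C(\Omega,\Z_{(p)})$ have cardinality $\aleph_k$, and weak dimension $0$ and $1$ respectively. For a ring of cardinality $\aleph_k$, the global dimension exceeds the weak dimension by at most $k+1$ \cite{Os2}. Now apply Proposition \ref{small}.
\end{proof}

\section{Morava $K$-theory and $KU_{(p)}$}

\subsection{A diagram that cannot be realized}
Put $N=2p^n-2$. Let $I$ be the set of non-zero proper subspaces of $\F_p^3$, and let $\infty\in\Q$ stand for $\F_p^3$ itself. Define a diagram of vector spaces on $\Q^2$ by $V_1(a,b)=(a\cap b)^\vee$. The next lemma is von Staudt's classical construction of addition.

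\begin{lem}\label{plane}
The diagram $V_1$ does not lift to a diagram of free $\Z/p^2$-modules.
\end{lem}

\begin{proof}
The dual of a lift consists of direct summands of $(\Z/p^2)^3$. The value at $(a,a)$ shows that the summands at $(a,\infty)$ and $(\infty,a)$ agree. We obtain lifts of all points and lines of the projective plane over $\F_p$, and the values at $(a,b)$ show that incidence is preserved. After a change of basis, the standard projective frame lifts to the standard frame. Joins and meets of elements that are distinct modulo $p$ are unique over $\Z/p^2$, so the lifts respect them.

Use affine coordinates. The line of slope $1$ through $(j,0)$ meets the line $y=1$ in $(j+1,1)$. The vertical line through that point meets $y=0$ in $(j+1,0)$. Starting from the origin and repeating this $p$ times, we find that the origin lifts both to $(0,0)$ and to $(p,0)$. These are different points.
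\end{proof}

Let $V=V_1^{\boxtimes p^n}$ be the external tensor power. It is a diagram on $\Q^{N+2}$.

\begin{prop}\label{real}
Write $\pi_*K(n)=\F_p[v^{\pm1}]$.

{\rm (i)} No diagram $\Q^{N+2}\to\Mod K(n)$ has homotopy $V[v^{\pm1}]$.

{\rm (ii)} If $B$ is an $H\Z$-algebra with $\pi_*B\cong\F_p[v^{\pm1}]$, then some diagram $\Q^{N+2}\to\Perf B$ has homotopy $V[v^{\pm1}]$.
\end{prop}

\begin{proof}
By B\"okstedt's theorem, $\THH_*(\F_p)=\F_p[\sigma]$ with $|\sigma|=2$. Square-zero extensions of $\F_p$ by $\Sigma^N\F_p$ are classified by their maps $\theta$, which form the group $\THH^{N+2}(\F_p)$. This group is dual to $\THH_{N+2}(\F_p)$ and has order $p$. The $k$-invariant of the underlying spectrum is additive in $\theta$. For the extension $\tau_{[0,N]}K(n)$ it is a non-zero multiple of the Milnor primitive $Q_n$. Hence the class $\theta_K$ of this extension is non-zero, and the class of $\tau_{[0,N]}B$ is zero.

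(ii) By what was just said, $V$ lifts to $\tau_{[0,N]}B$. The later obstructions lie in $\Ext^{jN+2}(V,V)$ with $j\ge2$. They vanish, since diagrams of vector spaces on $\Q^{N+2}$ have global dimension $N+2$. So $V$ lifts to $\tau_{\ge0}B$, and we invert $v$.

(i) The connective cover of such a diagram would give a lift of $V$ to $\tau_{[0,N]}K(n)$. So we must show that $V\otimes\theta_K\ne0$.

Let $\V$ be the category of finite-dimensional $\F_p$-vector spaces. The homotopy coend $\int^{\V}\Hom$ is $\THH(\F_p)$ \cite{PW}, and its product is induced by the tensor product of $\V$. A diagram $Z\colon J\to\V$ on a finite poset induces a map
$$t_Z\colon\int^J\Hom(Z,Z)\longrightarrow\THH(\F_p),$$
and $t_{Z\boxtimes Z'}(\alpha\otimes\beta)=t_Z(\alpha)\,t_{Z'}(\beta)$. By the trace pairing, the linear dual of the source is the homotopy end $\mathrm{RHom}_J(Z,Z)$. The dual of $t_Z$ evaluates a natural transformation on $Z$, that is, it sends $\theta$ to $Z\otimes\theta$.

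Apply this to $Z=V_1$ and the class of the extension $\Z/p^2\to\F_p$. Lemma \ref{plane} and Subsection \ref{sqz} show that $t_{V_1}$ is non-zero in degree $2$, so its image contains $\sigma$. Then the image of $t_V$ contains $\sigma^{p^n}$, and $\theta_K(\sigma^{p^n})\ne0$. Therefore $V\otimes\theta_K\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
If $\kappa<\aleph_{N-1}$, then Proposition \ref{pos} applies. Suppose that $\kappa\ge\aleph_{N-1}$ and that the category is algebraic. We use Section \ref{trans} with $m=N$ and with $I$ as above. Proposition \ref{psi} gives an $H\Z$-algebra $\hat B$ with homotopy $\F_p[v^{\pm1}]$ and a functor
$$\Psi\colon\Ho\Fun(\Q^N,\Perf K(n))\to\Ho\Fun(\Q^N,\Perf\hat B)$$
that commutes with $\pi_*$. Both sides are idempotent complete and are generated by the free diagrams. So $\Psi$ is an equivalence, by properties (ii) and (iii).

Proposition \ref{real}(ii) gives a $\Q^2$-diagram in the target with homotopy $V[v^{\pm1}]$, and hence one in the source. The poset $\Q$ is a free category. Thus $\Ho\Fun(\Q,\C)\to\Fun(\Q,\Ho\C)$ is full and essentially surjective for every $\infty$-category $\C$. Using this twice, we lift our $\Q^2$-diagram to a coherent diagram $\Q^{N+2}\to\Perf K(n)$. This contradicts Proposition \ref{real}(i). \qed

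\subsection{Proof of Theorem \ref{T3}}
The group $G$ is an $\F_2$-vector space of dimension $\mathfrak c$, so its Pontryagin dual is $2^{\mathfrak c}$. For a finite subgroup $H$, the commutative ring spectra $\mathbb S[\frac12][H]$ and $\mathbb S[\frac12]^{H^\vee}$ are \'etale over $\mathbb S[\frac12]$ and have the same $\pi_0$. They are therefore equivalent, naturally in $H$ \cite[7.5.0.6]{HA}. Passing to the colimit gives $R[G]\simeq R^{2^{\mathfrak c}}$ whenever $2$ is invertible in $R$. Thus (i) follows from Theorem \ref{T2}, and the first half of (ii) follows from Proposition \ref{pos}.

Let $R=KU_{(p)}$. Suppose that $\mathfrak c\ge\aleph_{2p}$ and that $\D(R[G])$ is algebraic. Let $K$ be a finite simplicial complex of dimension $2p$ that is homotopy equivalent to the standard $2p$-skeleton of $B\Z/p$. Its reduced integral cohomology is killed by $p$, but $KU^0(K)$ contains an element of order $p^2$ \cite{Kam}.

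Take $m=2p+1$ and let $I$ be the set of simplices of $K$. The poset $J$ of chains of simplices, including the empty chain, embeds in $\Q^m$: place the $l$-dimensional member of a chain in coordinate $l$. The subposet $T=J\setminus\{\emptyset\}$ has the homotopy type of $K$. Let $R_T\to h_\emptyset$ be the map to the constant diagram from the diagram that agrees with it on $T$ and vanishes at $\emptyset$. Proposition \ref{psi} gives an $H\Z$-algebra $\hat B$ with homotopy $\Z_p[u^{\pm1}]$. By properties (i) and (ii), $\Psi$ takes this map to $\hat B_T\to h'_\emptyset$. By property (iii),
$$KU^0(K)^\wedge\cong[R_T,h_\emptyset]^\wedge\cong[\hat B_T,h'_\emptyset]\cong\hat B^0(K)\cong\prod_jH^{2j}(K;\Z_p).$$
The left side has an element of order $p^2$ and the right side has none. This contradiction completes the proof. \qed

\end{document}
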